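\documentclass[12pt, oneside]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\Mb}{\overline M}
\newcommand{\Eb}{\overline{\bf E}}
\newcommand{\db}{\overline\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\vskip3mm}

\begin{document}

\title{The $L^2$ Higgs complex of a variation of polarized Hodge
structures along a normal crossing divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

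Let $D$ be a divisor with simple normal crossings in a compact K\"ahler
manifold $\Mb$ of dimension $n$, and give $M=\Mb\setminus D$ a
Poincar\'e-like K\"ahler metric $\omega$. Consider a rational variation
of polarized Hodge structures $({\bf H}_{\mathbb C},\nabla,{\bf F})$ on
$M$ with unipotent local monodromies. Its graded object is a Higgs
bundle $({\bf E}=\bigoplus{\bf E}^p,\theta)$, which carries the Hodge
metric $h$. We write $\Eb$ for the graded object of Deligne's canonical
extension.

The two metrics define two complexes of sheaves on $\Mb$. One consists
of the holomorphic $\bf E$-valued forms that are locally $L^2$ on $\Mb$:
\[
\cH:\quad {\bf E}_{(2)}\stackrel{\theta}{\to}
({\bf E}\otimes\Omega^1_{\Mb}(\log D))_{(2)}\stackrel{\theta}{\to}\cdots.
\tag{$*$}
\]
The other consists of the measurable $\bf E$-valued forms $\phi$ such
that $\phi$ and its weak derivative $\db\phi$ on $M$ are locally $L^2$
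on $\Mb$:
\[
\cL:\quad \cL^0\stackrel{D''}{\to}\cL^1\stackrel{D''}{\to}\cdots,
\qquad D''=\db+\theta. \tag{$**$}
\]
The main theorem of Jost, Yang and Zuo \cite[Theorem A]{jyz} states that
$\cH\subset\cL$ is a quasi-isomorphism, so that $\cH$ is a holomorphic
model for $L^2$ cohomology. (We refer throughout to the arXiv version.)

{\it In this generality the statement is false, so we cannot prove it as
printed.} It fails for a family of elliptic curves over a surface
(\S4). The gap is in the last proposition of \cite[\S3]{jyz}, which
asserts the existence of a frame whose squared norms are comparable to
monomials in the $|\log|t_j||$, where the $t_j$ are local equations of
the components of $D$. A squared norm can instead be comparable to
$|\log|t_1t_2||$. We shall correct the statement, give a short proof of
the corrected one under the original hypotheses, and recover the printed
one wherever a frame of the kind used in \cite{jyz} exists.

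The correction is to replace $\cH$ by the {\it intersection Higgs
complex}
\[
\cI\subset\Eb\otimes\Omega^{\cdot}_{\Mb}(\log D).
\]
A logarithmic form belongs to $\cI$ if its residue along each
intersection $D_K=\bigcap_{j\in K}D_j$ of components has coefficients in
the image of $R_K=\prod_{j\in K}\operatorname{Res}_{D_j}\theta$. This is
a complex of coherent sheaves, defined without reference to a metric.

\vskip3mm\noindent{\bf Theorem A.} {\it There is a canonical isomorphism
$\cI\simeq\cL$ in the derived category of $\cO_{\Mb}$-modules. It
respects the Hodge gradings and restricts on $M$ to the inclusion. In
particular,}
\[
\mathbb H^*(\Mb,\cI)\simeq H^*(\Gamma(\Mb,\cL),D'').
\]

\noindent{\bf Remark.} The statement of Theorem A is not new. For curves
it is due to Zucker \cite{zuc}. In higher dimension a filtered de Rham
version was announced by Kashiwara and Kawai \cite{kk2}. Mochizuki
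\cite{moc} proved a general theorem for tame harmonic bundles, whose case
$\lambda=0$ gives this comparison in the language of
$\mathcal D$-modules; for the passage to the residue description see,
for instance, \cite[\S3]{tan}. What we offer is a simpler proof.

\vskip3mm
Together with the de Rham theorem of Cattani--Kaplan--Schmid \cite{cks}
and Kashiwara--Kawai \cite{kk3}, Theorem A gives the corrected form of
\cite[Theorem B]{jyz}.

\vskip3mm\noindent{\bf Theorem B.} {\it There is a natural isomorphism
$\mathbb H^*(\Mb,\cI)\simeq H^*_{int}(\Mb,{\bf H}_{\mathbb C})$.}

\vskip3mm
The next result concerns the original complex $\cH$. The word {\it
split}, defined in \S4, refers to the existence of a frame as above.

\vskip3mm\noindent{\bf Theorem C.} {\it (i) The inclusion $\cH\subset\cL$
is a quasi-isomorphism at every point where the variation is split, and
in particular away from the crossings of $D$.

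(ii) There is a variation of weight one, with $\Mb$ a projective
surface, for which $\cH\subset\cL$ is not a quasi-isomorphism and
$\mathbb H^*(\Mb,\cH)$ is isomorphic neither to
$H^*(\Gamma(\Mb,\cL),D'')$ nor to $H^*_{int}(\Mb,{\bf H}_{\mathbb C})$.}

\vskip3mm
For the de Rham differential, the failure of the holomorphic $L^2$
Poincar\'e lemma in higher dimension was already noted in \cite{kk1},
with a reference to \cite{ck2}. Part (ii) is the Higgs counterpart of
that observation.

The approach of \cite{cks,kk3}, which \cite{moc} develops, rests on sharp
estimates for the Hodge norm in several variables and on a purity theorem
for nilpotent orbits. Our proof of Theorem A uses neither, and it does
not use the $SL_2$-orbit theorem in several variables or the de Rham
theorem. We never compute the $L^2$ condition. Instead we characterize
$\cL$ as a minimal extension. If $f$ is a local equation of $D$, then
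every weight $|f|^{2s}$ with $s\neq0$ makes logarithms irrelevant. These
weights are flat, so one a priori estimate holds with a constant
independent of $s$. Letting $s$ tend to $0$ from the right and from the
left gives the two halves of the characterization.

Several ingredients are borrowed. The estimate is of the type found by
Donnelly--Fefferman \cite{df} and Gromov \cite{gro}; for $L^2$ estimates
on Higgs bundles see \cite{dh}. Passing to the limit in a uniform
estimate is an idea of Ohsawa \cite{ohs}. Shentu and Zhao \cite{sz} used
it, together with a boundary weight permitting extension by zero, for
the de Rham complex of a different metric. The functor $\Phi$ below is
Koszul duality, the graded form of Saito's induced $\mathcal D$-modules
\cite[\S2]{sai}, and our two conditions imitate the support and cosupport
axioms of Deligne and Goresky--MacPherson.

In \S2 we list the facts from Hodge theory that are needed. In \S3 we
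define minimal complexes and show that $\cI$ is one. The complex $\cH$ is
treated in \S4, which is not needed for Theorems A and B. In \S5 we prove
the estimate, show that $\cL$ is minimal, and deduce the theorems.

\section{Variations of Hodge structure and the growth of the Hodge norm}

At a point $x\in\Mb$ choose coordinates $t_1,\dots,t_n$ with $|t_j|<1/2$
in which $D$ has the equation $f=t_1\cdots t_\ell$. All polydiscs will be
centred at $x$ and relatively compact in this chart. Put
$[\ell]=\{1,\dots,\ell\}$ and
\[
y_j=-\log|t_j|,\quad \tau_j=dt_j/t_j\quad(j\le\ell),\qquad
\tau_j=dt_j\quad(j>\ell).
\]
Then $\omega\sim\sum_{j\le\ell}y_j^{-2}|\tau_j|^2+\sum_{j>\ell}|\tau_j|^2$,
where $\sim$ means mutual boundedness. Write $\theta=\sum\theta_j\tau_j$.
The $\theta_j$ commute, and they are nilpotent because they lower the
Hodge degree. A subscript $K$ on $t$, $\tau$ or $\theta$ denotes the
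product over $K$. Thus $R_K=\theta_K|_{D_K}$ for $K\subset[\ell]$.

We use four standard facts.

\vskip2mm\noindent
{\bf (F1)} {\it $\theta$ is bounded with respect to $\omega$ and $h$.}
This is the Schwarz lemma for period maps \cite[\S3]{sch}, applied to
each coordinate disc.

\vskip2mm\noindent
{\bf (F2)} {\it $\Eb$ is locally free and the $\theta_j$ are holomorphic
on it. In a frame of $\Eb$, the matrices $h$ and $h^{-1}$ are
$O((y_1\cdots y_\ell)^N)$ for some $N$.} The first sentence is part of
the nilpotent orbit theorem \cite[(4.12)]{sch}. By (F1), the norm of a
flat section grows at most polynomially in the $y_j$ on sectors. This
bounds $h$, and the polarization, which identifies $\Eb$ with its dual,
then bounds $h^{-1}$.

\vskip2mm\noindent
{\bf (F3)} {\it $R_K$ has constant rank on $D_K$.} Indeed, at each point
of $D$ the monodromy logarithms $N_j$ are morphisms of type $(-1,-1)$ of
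the limit mixed Hodge structure \cite[(6.16)]{sch}, \cite{ck1}. By
strictness, $R_K$ has the same rank as $\prod_{j\in K}N_j$. This fact is
used only to study $\cI$.

\vskip2mm\noindent
{\bf (F4)} {\it Let $\sum\eta_j$ be a product K\"ahler metric, and let
$e^{-\psi}$ be a weight with $\sqrt{-1}\partial\db\psi=\sum\lambda_j\eta_j$.
Then every smooth $\bf E$-valued form $u$ with compact support in $M$
satisfies
\[
\|D''u\|^2+\|D''^*u\|^2\ge\Big(\sum_j\lambda_j(\deg_j-1)u,\;u\Big),
\]
where $\deg_j\in\{0,1,2\}$ counts the factors $dt_j$ and $d\bar t_j$.}
To see this, put $D'=\partial_h-\partial\psi+\theta^*$. Flatness of
$\nabla$ gives $D'D''+D''D'=\partial\db\psi$. The K\"ahler identities for
$D'$ and $D''$ (\cite[\S2]{zuc}, \cite[\S1]{sim}) then give Nakano's
formula $\Delta''=\Delta'+[\sqrt{-1}\partial\db\psi,\Lambda]$.

\vskip3mm
For $s\in\mathbb R$, let $\cL_s$ be the complex of forms $\phi$ such that
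$|f|^s\phi$ and $|f|^s\db\phi$ are locally $L^2$ on $\Mb$. Put
$\cA_c=\bigcup_{s<c}\cL_s$. These are complexes of fine sheaves,
independent of the choice of $f$, and $\cA_0\subset\cL\subset\cA_c$ for
$c>0$. Finally, put
\[
\cC_*=\Eb\otimes\Omega^{\cdot}_{\Mb}(\log D),\qquad \cC_!=\cC_*(-D).
\]

\begin{lem}\label{dolb}
(i) Let $U$ be a polydisc, $s<s'$ and $q\ge1$. Every $\db$-closed
$\bf E$-valued $(r,q)$-form $g$ with $|f|^sg\in L^2(U)$ can be written
as $\db u$ with $\||f|^{s'}u\|\le C\||f|^sg\|$, where $C$ is independent
of $g$.

(ii) The inclusions $\cC_!\subset\cA_0$ and $\cC_*\subset\cA_c$, for
$0<c\le1$, are quasi-isomorphisms.
\end{lem}

\pf (i) Expand in a frame of $\Eb$ and in the $\tau_I$, so as to deal
with scalar $(0,q)$-forms. On the Stein manifold $U\setminus D$ use the
flat metric $\sum|\tau_j|^2$ and the weight $e^{-\psi}$, where
\[
\psi=-(s+s')\log|f|-\sum_{j\le\ell}\log y_j+\sum_{j>\ell}|t_j|^2 .
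\]
The eigenvalues of $\sqrt{-1}\partial\db\psi$ are $1/(4y_j^2)$ and $1$,
and the canonical bundle has a holomorphic frame of constant length.
H\"ormander's theorem \cite[VIII, 6.1]{dem} therefore solves $\db u=g$,
with a loss of powers of the $y_j$ only. By (F2), changing the metrics
costs only such powers too. All of them are absorbed by
$|f|^{(s'-s)/2}$.

(ii) By (i), $\cA_c$ is $\db$-exact in positive antiholomorphic degree.
It is therefore quasi-isomorphic to its subcomplex of holomorphic forms.
A holomorphic form lies in $\cA_c$ exactly when its Laurent exponents in
the above frames satisfy $m_j>-c$ for $j\le\ell$.
\epf

\section{Minimal complexes and the intersection Higgs complex}

The complex $\cA_1$ has a finite {\it Hodge grading}, in which an
$(r,q)$-form with values in ${\bf E}^{p-r}$ has grade $p$. The
differential preserves it. Call a graded subcomplex of $\cO$-modules of
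$\cA_1$ {\it admissible} if it is stable under exterior multiplication by
$\Omega^1_{\Mb}$ and under contraction with holomorphic logarithmic
vector fields. We use the same word for a quotient of two such
subcomplexes. The complexes $\cC_!$, $\cC_*$, $\cH$, $\cL$ and $\cA_c$
($c\le1$) are admissible.

Let $\cS=\operatorname{Sym}T_{\Mb}$. Locally $\cS=\cO[\xi_1,\dots,\xi_n]$
with $\xi_j=\partial/\partial t_j$, and $\xi=\sum\xi_j\,dt_j$ is globally
defined. For an admissible complex $\cC$, form the complex of
$\cS$-modules
\[
\Phi(\cC)=(\cC\otimes_{\cO}\cS,\;D_\xi),\qquad D_\xi=D''+\xi\wedge .
\]
The functor $\Phi$ is exact. The operator $\xi\wedge$ raises both the
Hodge grade $p$ and the polynomial degree $i$ by one, so $D_\xi$
preserves $p-i$. Each summand with fixed $p-i$ is finitely filtered by
$i$, with differential $D''$ on the quotients. Consequently
\begin{equation}\label{ex}
H^k(\cC)_x=0\quad\Longrightarrow\quad H^k(\Phi(\cC))_x=0 .
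\end{equation}

Write $\Kos(g_1,\dots,g_r;\cC)$ for the tensor product of $\cC$ with the
two-term complexes, in degrees $0$ and $1$, given by multiplication by
the $g_i$. For an admissible complex $\cQ$ consider the {\it cosupport
condition}:
\[
\text{for all } J\subset[\ell],\quad
\Kos((t_j)_{j\in J};\cQ_x)\text{ is exact in degrees}<|J|. \tag{C}
\]

\begin{lem}\label{cos}
If $\cQ$ satisfies (C) at $x$, then $\Phi(\cQ)_x$ is exact in degrees
$<n$.
\end{lem}

\pf Let $\iota_j$ be contraction with the vector field dual to $\tau_j$.
Then $D_\xi\iota_j+\iota_jD_\xi$ equals $\theta_j+t_j\xi_j$ for
$j\le\ell$, and $\theta_j+\xi_j$ for $j>\ell$. Since $\theta_j$ is
nilpotent, $t_j\xi_j$ (respectively $\xi_j$) acts nilpotently on
cohomology.

Suppose that $k<n$ is the lowest degree containing a nonzero class $v$.
After multiplying $v$ by a suitable monomial in $t$ and $\xi$, we may
assume that $v\ne0$ and that, for some $J\subset[\ell]$, it is killed by
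$t_j$ for $j\in J$ and by $\xi_j$ for $j\notin J$. Then $v$ is a nonzero
element of $H^k$ of
\[
\Kos\big((t_j)_{j\in J},(\xi_j)_{j\notin J};\Phi(\cQ)_x\big).
\]
The $\xi_j$ form a regular sequence on each term of $\Phi(\cQ)_x$. So this
complex is quasi-isomorphic to
$\Kos((t_j)_{j\in J};\cQ_x[\xi_j:j\in J])$, moved up by $n-|J|$ degrees.
By (C) and the filtration used for (\ref{ex}), it is exact in degrees
$<n$. This is a contradiction.
\epf

The complex $\cC_*$ is locally free, so it satisfies (C). Hence
$\Phi(\cC_*)$ has cohomology only in degree $n$. By Lemma \ref{dolb} and
(\ref{ex}), $\Phi(\cA_1)$ has the same cohomology. Put
\[
\cM=\im\big(H^n\Phi(\cC_!)\to H^n\Phi(\cC_*)=H^n\Phi(\cA_1)\big).
\]

\begin{defi}
An admissible complex $\cC$ with $\cC_!\subset\cC\subset\cA_1$ is minimal
at $x$ if $\Phi(\cC)_x$ has cohomology only in degree $n$, and the
inclusion maps this cohomology isomorphically onto $\cM_x$.
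\end{defi}

\begin{prop}\label{uniq}
Two complexes that are minimal at every point are canonically isomorphic
in the derived category, compatibly with the gradings and with the
inclusions into $\cA_1$. An inclusion between complexes that are minimal
at $x$ is a quasi-isomorphism at $x$.
\end{prop}

\pf Regard $\cO$ as the quotient of $\cS$ by the $\xi_j$. Since these form
a regular sequence on each term of $\Phi(\cC)$, we have
$\cC\simeq\Phi(\cC)\otimes^L_{\cS}\cO$, naturally in $\cC$. If $\cC$ is
minimal, truncation gives $\Phi(\cC)\simeq\cM[-n]$. Therefore
$\cC\simeq\cM\otimes^L_{\cS}\cO[-n]$, naturally with respect to
inclusions. The same argument applies to stalks.
\epf

For holomorphic complexes, minimality is easy to test.

\begin{lem}\label{crit}
Let $\cC$ be admissible with $\cC_!\subset\cC\subset\cC_*$. If
$H^n(\cC/\cC_!)_x=0$ and $\cC_*/\cC$ satisfies (C) at $x$, then $\cC$ is
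minimal at $x$.
\end{lem}

\pf By Lemma \ref{cos} and the long exact sequence, $\Phi(\cC)_x$ is exact
in degrees $<n$, and its $H^n$ injects into that of $\Phi(\cC_*)_x$. By
(\ref{ex}), the map $H^n\Phi(\cC_!)_x\to H^n\Phi(\cC)_x$ is onto. There
are no terms of degree $>n$.
\epf

\begin{prop}\label{ic}
The complex $\cI$ is minimal at every point.
\end{prop}

\pf A form $\sum\alpha_I\tau_I$ lies in $\cI$ if and only if
$\alpha_I|_{D_K}\in\im R_K$ for all $K\subset I_0:=I\cap[\ell]$. Since the
$\theta_j$ commute, this description shows that $\cI$ is an admissible
subcomplex containing $\cC_!$.

Fix $I$, and let $\cI_I\subset\Eb$ be the module of allowed coefficients
$\alpha_I$. Let $G_k\subset\Eb$ consist of the sections vanishing on every
$D_K$ with $K\subset I_0$ and $|K|>k$. Then
\[
G_k/G_{k-1}=\bigoplus_{K\subset I_0,\ |K|=k}t_{I_0\setminus K}\,\Eb|_{D_K}.
\]
By (F3), $\im R_K$ is a subbundle, so the image of $\cI_I\cap G_k$ lies in
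$\bigoplus t_{I_0\setminus K}\im R_K$. It equals this sum, because the
sections $t_{I_0\setminus K}\theta_Ke$, $e\in\Eb$, belong to
$\cI_I\cap G_k$. Thus these sections generate $\cI_I$, and $\Eb/\cI_I$ is
a successive extension of vector bundles on strata $D_K$ with
$|K|\le|I|$.

The Koszul complex of $(t_j)_{j\in J}$ on such a bundle is exact in
degrees $<|J\setminus K|$. The bundle occurs in form degree
$|I|\ge|K|$, so $\cC_*/\cI$ satisfies (C).

Now take $I=\{1,\dots,n\}$. A generator
$t_{I_0\setminus K}\theta_Ke\,\tau_I$ lies in $\cC_!$ if $K$ is empty. If
$j\in K$, it is, up to sign, the differential of the generator
$t_{I_0\setminus K}\theta_{K\setminus j}e\,\tau_{I\setminus j}$. Hence
$H^n(\cI/\cC_!)=0$, and Lemma \ref{crit} applies.
\epf

\section{The $L^2$-holomorphic complex}

We begin with the counterexample. Take the first cohomology of the
universal elliptic curve over the open part of the modular curve $X(3)$.
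Its local monodromies are unipotent. In the usual coordinate $q$ at a
cusp, $\Eb^1$ and $\Eb^0$ have frames $a$ and $b$ with
\[
\theta a=b\,dq/q,\qquad\theta b=0,\qquad |a|^2\sim|b|^{-2}\sim-\log|q| .
\]
Let $\Mb$ be the blow-up of $X(3)\times\mathbb P^1$ at one point over a
cusp. Let $D$ be the preimage of the cusps, and pull the variation back.
The divisor $D$ has exactly one crossing $x$, and there $q=t_1t_2$.

\begin{prop}\label{counter}
In this example $H^1(\cH)_x\to H^1(\cL)_x$ is not surjective. Moreover
$\cH\subset\cI$, and the only cohomology of $\cI/\cH$ is a
one-dimensional skyscraper at $x$, in degree $1$.
\end{prop}

\pf Put $Y=y_1+y_2$. We have $|a|^2\sim Y$, $|b|^2\sim Y^{-1}$ and
$|\tau_j|^2\sim y_j^2$. After integration over the angles, the volume
form is comparable to $dy_1dy_2/(y_1y_2)^2$. Testing Laurent monomials
gives the following ideals of allowed coefficients; the last row comes
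from the definition of $\cI$.
\[
\begin{array}{c|cccccc}
 & b & a & b\tau_j & a\tau_j & b\tau_1\wedge\tau_2 & a\tau_1\wedge\tau_2\\ \hline
\cH & (1) & (t_1t_2) & (t_j) & (t_1t_2) & (t_1t_2) & (t_1t_2)\\
\cI & (1) & (1) & (1) & (t_j) & (t_1,t_2) & (t_1t_2)
\end{array}
\]
Let $\chi=y_1/Y$, and consider the $D''$-closed form
\[
\phi=b\tau_1-D''(\chi a)=b\,\frac{y_2\tau_1-y_1\tau_2}{Y}-a\,\db\chi .
\]
Since $|\db\chi|\sim y_1y_2/Y^2$, we have $|\phi|^2\sim y_1^2y_2^2/Y^3$.
The integral of $Y^{-3}dy_1dy_2$ converges, so $\phi$ is $L^2$, and so is
$\db\phi=-\theta\phi$. If the class of $\phi$ came from $\cH$, then in
Hodge grade one we would have
\[
b\tau_1-b\,(t_1g_1\tau_1+t_2g_2\tau_2)=D''(va)
\]
with $g_1,g_2$ holomorphic at $x$ and $v$ a function off $D$. Comparing
coefficients gives $1-t_1g_1=v=-t_2g_2$, which is impossible at $x$.

By the table, $\cI/\cH$ is the sum of two complexes:
\[
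\cO/(t_1t_2)\to\cO/(t_1)\oplus\cO/(t_2),\qquad
(t_1)/(t_1t_2)\oplus(t_2)/(t_1t_2)\to(t_1,t_2)/(t_1t_2).
\]
The first lies in degrees $0,1$ and is injective with cokernel
$\mathbb C_x$. The second lies in degrees $1,2$ and is bijective. Every
other point of $D$ has the same local model as a point of $D\setminus x$
near $x$, so it contributes nothing.
\epf

We turn to the positive result. The following definition describes the
frames with which \cite[\S5]{jyz} works.

\begin{defi}
The variation is split at $x$ if, near $x$, there is a decomposition
$\Eb=\bigoplus_{l\in\mathbb Z^\ell}\Eb_l$ into trivial holomorphic bundles
such that:

(a) $h\sim\bigoplus_l y_1^{l_1}\cdots y_\ell^{l_\ell}h_l$, with $h_l$ a
constant metric on $\Eb_l$;

(b) if $\hat R_j$ is the component of $R_j(x)$ that lowers $l_j$ by two and
fixes the other indices, then for $l_j\ge0$ the map $\hat R_j^{\,l_j}$
takes $\Eb_l(x)$ bijectively to the summand with $l_j$ replaced by $-l_j$.
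\end{defi}

At a smooth point of $D$, a splitting of the monodromy weight filtration
of $R_1$ has these properties. Here (b) is the definition of that
filtration, and (a) is Schmid's norm estimate with parameters
(\cite[\S6]{sch}, \cite[\S3.4]{kas}). That estimate is used only for this
observation.

\begin{prop}\label{split}
If the variation is split at $x$, then $\cH$ is minimal at $x$.
\end{prop}

\pf We check the hypotheses of Lemma \ref{crit}. Consider monomials
$t^me\,\tau_I$ with $e\in\Eb_l(x)$. For $j\le\ell$, put $w_j=l_j+2$ if
$j\in I$, and $w_j=l_j$ otherwise. By (a), $\cH_x$ is generated by the
monomials for which $m_j\ge1$ whenever $w_j>0$.

Give a monomial the order $N(|m|+|I\setminus[\ell]|)-\sum w_j$, with $N$
large. By (F1) and (a), a nonzero component of $R_j(x)$ from $l$ to $l'$
has $l'_i\le l_i-2\delta_{ij}$ for all $i$. Hence $\theta$ does not lower
the order, its order-preserving part is
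$\hat\theta=\sum_{j\le\ell}\hat R_j\tau_j$, and the $\hat R_j$ commute. In
the Koszul complexes, give each Koszul generator the order $-N$.

Exactness of the associated graded complex in a given degree implies
exactness of the completed complex. Since completion is faithfully flat,
it implies exactness of the original complex of finite $\cO_x$-modules.
We may therefore use polynomial coefficients and the differential
$\hat\theta$.

By (b), the $\hat R_j$ and the gradings extend to an action of
$\mathfrak{sl}_2^{\,\ell}$ on $\Eb(x)$. So the triple
$\cC_!\subset\cH\subset\cC_*$ becomes a direct sum of tensor products of
triples in one variable. For $j>\ell$ the three factors coincide. For
$j\le\ell$ there is an $\mathfrak{sl}_2$-module $V$, graded by weights,
with
\[
\cH/\cC_!=[V_{\le0}\to V_{\le-2}],\qquad \cC_*/\cH=[V_{>0}\to V_{>-2}].
\]
The first map is surjective and the second is injective.

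In $n$ variables, $\cH/\cC_!$ is filtered by tensor products of two-term
complexes, at least one of which is of the first kind. Its $H^n$
therefore vanishes. Likewise $\cC_*/\cH$ is filtered by tensor products
whose $j$-th factor is either free over $\mathbb C[t_j]$ or of the second
kind. In both cases the Koszul complex of $t_j$ on that factor is exact
in degree $0$. The K\"unneth formula gives (C).
\epf

\section{The $L^2$ Poincar\'e lemma}

Fix a polydisc $U=\prod\{|t_j|<r_j\}$ and a subset $J\subset[\ell]$. Put
$\rho_j=r_j^2-|t_j|^2$ and $\delta=1/(4n^2)$, and define
\[
\varphi_j=\begin{cases}-\log\log(r_j^2/|t_j|^2),&j\le\ell,\\ 0,&j>\ell,\end{cases}
\qquad
\omega_j=\sqrt{-1}\partial\db(-4\log\rho_j+\delta\varphi_j).
\]
The metric $\omega_j$ is complete on the $j$-th factor of $U\setminus D$.
It is comparable to $\rho_j^{-2}$ times the $j$-th factor of the model
for $\omega$ in \S2. Since
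$\partial\db\varphi_j=\partial\varphi_j\wedge\db\varphi_j$, we have
$|\delta\,\db\varphi_j|^2_{\omega_j}\le\delta$.

Let $\|\cdot\|_s$ be the $L^2$ norm on $U\setminus D$ for the complete
K\"ahler metric and the weight
\[
\omega_J=\sum_{j\in J}\omega_j+2n\sum_{j\notin J}\omega_j,\qquad
e^{-\psi}=|f|^{2s}\prod_{j\in J}\rho_j^{-4}\prod_{j\notin J}\rho_j^{4}.
\]
Passing from $\omega$ to $\omega_J$ multiplies the density of a form by a
factor between $\rho_j^2$ and $\rho_j^{-2}$ for each $j$, up to constants.
This has two consequences.

First, $\|u\|_s<\infty$ whenever $|f|^su$ is $L^2$ for $\omega$ and $u$
vanishes near the faces $\rho_j=0$, $j\in J$.

Second, if $\|u\|_s<\infty$, then $|f|^su/\prod_{j\in J}\rho_j$ is $L^2$
for $\omega$, locally in the variables outside $J$. Cut-off functions near
the face $\rho_j=0$ can be chosen with gradient $O(1/\rho_j)$. So if
$\|D''u\|_s$ is also finite, extension by zero across the faces with
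$j\in J$ commutes with $D''$ on $u$.

\begin{prop}\label{est}
Assume either that $k<|J|$, or that $J=\emptyset$ and $k>n$. Let
$s\in\mathbb R$, and let $u$ be a $k$-form with $\|u\|_s$ and
$\|D''u\|_s$ finite.

(i) If $D''u=0$, then $u=D''v$ for some $v$ with
$\|v\|_s^2\le8n\|u\|_s^2$.

(ii) There is $u'$ with $D''u'=D''u$ and $\|u'\|_s^2\le8n\|D''u\|_s^2$.
\end{prop}

\pf Put $\varphi=\delta\sum_{j\notin J}\varphi_j-\delta\sum_{j\in J}\varphi_j$.
The function $\log|f|$ is pluriharmonic off $D$. Hence, whatever $s$ is,
the eigenvalues of $\sqrt{-1}\partial\db(\psi+\varphi)$ relative to
$\omega_J$ are $\lambda_j=-1$ for $j\in J$ and $\lambda_j=1/(2n)$ for
$j\notin J$. On $k$-forms, $\sum\lambda_j(\deg_j-1)$ is at least
$|J|-k-\frac12$ in the first case and equals $(k-n)/(2n)$ in the second.
In both cases it is at least $1/(2n)$.

Let $g$ be a smooth compactly supported $k$-form. Apply (F4), with the
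weight $e^{-\psi-\varphi}$, to $e^{\varphi/2}g$. Conjugation by
$e^{\varphi/2}$ changes $D''$ by $\frac12\db\varphi\wedge$, an operator of
squared norm at most $n\delta/4$. We obtain
\[
\frac1{2n}\|g\|_s^2\le2\|D''g\|_s^2+2\|D''^*g\|_s^2+n\delta\|g\|_s^2,
\]
that is,
\[
\|g\|_s^2\le8n\big(\|D''g\|_s^2+\|D''^*g\|_s^2\big).
\]
By completeness, this extends to the common domain of $D''$ and $D''^*$
\cite[VIII, \S3]{dem}. Assertion (i) follows by the usual duality
argument \cite[VIII, \S1]{dem}. For (ii), let $u'$ be the projection of
$u$ to $(\ker D'')^\perp$, on which $D''^*$ vanishes.
\epf

We first let $s$ tend to zero from the right.

\begin{lem}\label{right}
The complex $\cQ=\cA_1/\cL$ satisfies (C) at every point.
\end{lem}

\pf Fix $J$ and a polydisc $B$ in the variables $t_j$, $j\in J$. For a
sheaf $\mathcal F$, let $\Gamma_J\mathcal F=\Gamma_c(B\times\{0\},\mathcal F)$.
An element is represented by a section on $B\times V$ supported in
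$Z\times V$, where $V$ is a polydisc in the other variables and
$Z\subset B$ is compact. The functor $\Gamma_J$ is exact on fine sheaves.

The complex $\Kos((t_j)_{j\in J};\cQ)$ consists of fine sheaves, and on
$B\times\{0\}$ it is exact away from $x$. So its cohomology at $x$ is that
of $\Kos((t_j)_{j\in J};\Gamma_J\cQ)$. It is therefore enough to prove that
$\Gamma_J\cQ$ is exact in every degree $k<|J|$.

Let $\beta\in\Gamma_J\cA_1^k$ be such that $\alpha=D''\beta$ lies in
$\Gamma_J\cL$, and take $Z$ and $V$ as above for both forms. Choose
polydiscs $Z\subset B_1\Subset B_2\Subset B$ and $V'\Subset V$, and put
$U=B_2\times V'$.

For $0<\epsilon<1$, Lemma \ref{dolb} shows that
$\cA_\epsilon\subset\cA_1$ is a quasi-isomorphism of complexes of fine
sheaves. It remains one on sections over $B_1\times V$ whose supports are
proper over $V$. Thus $\alpha=D''\beta_\epsilon$ for such a section
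$\beta_\epsilon$ of $\cA_\epsilon$. Extended by zero and restricted to
$U$, it satisfies $\|\beta_\epsilon\|_\epsilon<\infty$. By Proposition
\ref{est}(ii) we may replace it, on $U$, by a solution with
\[
\|\beta_\epsilon\|_\epsilon^2\le8n\|\alpha\|_\epsilon^2\le8n\|\alpha\|_0^2 .
\]
Along a sequence $\epsilon\to0$, the forms $|f|^\epsilon\beta_\epsilon$
converge weakly for $\|\cdot\|_0$ to a form $\beta'$. Since
$|f|^\epsilon\to1$ locally uniformly off $D$, we have $D''\beta'=\alpha$.
Extension by zero gives $\beta'\in\Gamma_J\cL$.

Now $\beta-\beta'$ is closed and has finite norm $\|\cdot\|_s$ for some
$s<1$. By Proposition \ref{est}(i) and another extension by zero, it is
exact in $\Gamma_J\cA_1$. So $\beta$ is exact in $\Gamma_J\cQ$.
\epf

Next we let $s$ tend to zero from the left.

\begin{lem}\label{left}
The image of $H^n\Phi(\cL)$ in $H^n\Phi(\cA_1)$ is $\cM$.
\end{lem}

\pf The image contains $\cM$ because $\cC_!\subset\cL$. Conversely, let
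$\alpha\in\Phi(\cL)^n_x$ be closed. We may assume that it is homogeneous
for the grading $p-i$, and all forms below will have the same grade. In
particular, their degree in $\xi$ is bounded. Take $J=\emptyset$, and take
$U$ so small that $\alpha$ is defined near $\overline U$. Norms of
polynomials in $\xi$ are taken coefficientwise.

For $\epsilon>0$ put
\[
\gamma_\epsilon=D_\xi(|f|^{2\epsilon}\alpha)
=\epsilon|f|^{2\epsilon}\,\frac{d\bar f}{\bar f}\wedge\alpha .
\]
The length of $d\bar f/\bar f$ is $O(|\log|f||)$. The function
$\epsilon|f|^\epsilon\log|f|$ is uniformly bounded and tends to zero
pointwise. Dominated convergence therefore gives
$\|\gamma_\epsilon\|_{-\epsilon}\to0$.

The form $\gamma_\epsilon$ is closed of degree $n+1$. We solve
$D_\xi\beta_\epsilon=\gamma_\epsilon$ by increasing polynomial degree $i$:
\[
D''\beta_{\epsilon,i}=\gamma_{\epsilon,i}-\xi\wedge\beta_{\epsilon,i-1}.
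\]
At each step the right side is $D''$-closed, so Proposition \ref{est}(i)
applies. The solution can be taken homogeneous, since the Hodge grading
is orthogonal, and so the process stops. As $\xi\wedge$ is bounded, we get
$\|\beta_\epsilon\|_{-\epsilon}\le C\|\gamma_\epsilon\|_{-\epsilon}$ with
$C$ independent of $\epsilon$. Hence
\[
\alpha_\epsilon=|f|^{2\epsilon}\alpha-\beta_\epsilon
\]
is a closed section of $\Phi(\cA_0)$ on $U$, and
$\|\alpha_\epsilon-\alpha\|_0\to0$. By Lemma \ref{dolb}(ii) and
(\ref{ex}), the class of $\alpha_\epsilon$ at $x$ lies in $\cM_x$.

It remains to pass to the limit. Fix a polydisc $U'\Subset U$, and let
$\sigma$ be a closed $L^2$ section of $\Phi(\cL)^n$ on $U'$ of the given
grade. Its component of highest antiholomorphic degree is $\db$-closed.
If that degree is positive, Lemma \ref{dolb}(i) removes the component by
subtracting a $D_\xi$-exact form, at the cost of raising $s$ by $1/(2n)$.
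After at most $n$ steps, $\sigma$ is cohomologous in $\Phi(\cA_1)$ to a
section $\sigma'$ of $\Phi(\cC_*)^n$ with
$\||f|^{1/2}\sigma'\|\le C\|\sigma\|$.

Apply this to $\alpha$ and to $\alpha-\alpha_\epsilon$. We obtain
holomorphic representatives $\eta$ of $\alpha$ and $\eta_\epsilon$ of
$\alpha_\epsilon$ such that $\eta_\epsilon\to\eta$ in $L^2$ on compact
subsets of $U'\setminus D$. By the mean value inequality and the maximum
principle, their coefficients converge uniformly near $x$.

The germs of the given grade in $\Phi(\cC_*)^n_x$ form a finite free
$\cO_x$-module, and those with class in $\cM_x$ form a submodule. By
Cartan's closure theorem \cite[Theorem 6.3.5]{hor}, any submodule of
$\cO_x^N$ is closed under uniform convergence on a neighbourhood of $x$.
So the class of $\eta$, which is the class of $\alpha$, lies in $\cM_x$.
\epf

\noindent{\bf Proof of Theorem A.} Proposition \ref{est}(i), with
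$J=\emptyset$ and $s=0$, shows that $\cL$ is exact in degrees $>n$. By
(\ref{ex}), so is $\Phi(\cL)$. By Lemmas \ref{right} and \ref{cos},
$\Phi(\cA_1/\cL)$ is exact in degrees $<n$. Hence $\Phi(\cL)$ is exact in
degrees $<n$, and $H^n\Phi(\cL)$ injects into $H^n\Phi(\cA_1)$. The image
is $\cM$ by Lemma \ref{left}.

Thus $\cL$ is minimal. So is $\cI$, by Proposition \ref{ic}, and
Proposition \ref{uniq} gives the canonical isomorphism $\cI\simeq\cL$. On
$M$ we have $\cL=\cA_1$, so there it is the inclusion. Since $\cL$ is
fine, its hypercohomology is the cohomology of its global sections.
\epf

\noindent{\bf Proof of Theorem B.} The complex $\cI$ is coherent, so
$H^*(\Gamma(\Mb,\cL),D'')$ is finite dimensional by Theorem A. It is
therefore the space of $L^2$ harmonic forms for $D''$. The metric $\omega$
is complete and K\"ahler, and $\Delta_\nabla=2\Delta''$, so these are also
the $L^2$ harmonic forms for $\nabla$ \cite[\S7]{zuc}. By \cite{cks,kk3},
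the $L^2$ de Rham cohomology is naturally isomorphic to the finite
dimensional space $H^*_{int}(\Mb,{\bf H}_{\mathbb C})$. It too is then the
space of harmonic forms.
\epf

\noindent{\bf Proof of Theorem C.} At a split point, both $\cH$ and $\cL$
are minimal, by Proposition \ref{split} and the proof of Theorem A. Part
(i) follows from Proposition \ref{uniq}.

For (ii), take the example of \S4. By Proposition \ref{counter}, the
inclusion $\cH\subset\cL$ is not a quasi-isomorphism, and the Euler
characteristic of $\mathbb H^*(\Mb,\cH)$ exceeds that of
$\mathbb H^*(\Mb,\cI)$ by one. Theorems A and B identify the latter
cohomology with both $H^*(\Gamma(\Mb,\cL),D'')$ and
$H^*_{int}(\Mb,{\bf H}_{\mathbb C})$.
\epf

\end{document}
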